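\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sG}{\mathscr G}
\newcommand{\sB}{\mathscr B}
\newcommand{\sV}{\mathscr V}
\newcommand{\ba}{\mathbf a}
\newcommand{\nuav}{\nu_{\mathrm{av}}}
\newcommand{\wh}{\widehat}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
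\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Sharp global-local mixing]{Sharp global-local mixing for skew products over subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the speed of global-local mixing for $\R$-extensions of subshifts of finite type by centered H\"older cocycles. Accessibility is not assumed, and global observables only need to be bounded and weakly H\"older along stable sets. The correlations have a heat kernel expansion to all orders, plus a high frequency remainder for which we prove matching upper and lower bounds. In particular, we obtain the sharp form of a theorem of Giulietti, Hammerlindl and Ravotti, and a necessary and sufficient condition for its validity. The proof rests on a two-sided estimate, uniform in the frequency, for the spectral gap of twisted transfer operators. We also show that accessibility always passes from a hyperbolic basic set to its symbolic model.
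\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\sigma\colon\Sigma\to\Sigma$ be a mixing subshift of finite type with a Gibbs measure $\mu$, and let $f$ be a H\"older function of zero average. The skew product $F(x,r)=(\sigma x,r+f(x))$ preserves the infinite measure $\nu=\mu\times\Leb$, and is a basic model of deterministic diffusion. Lenci's notion of \emph{global-local mixing} \cite{Len} asks that an integrable function $\psi$ decorrelate from $\Phi\circ F^n$, where $\Phi$ is a bounded function with an infinite volume average.

Rates for this convergence were obtained by Giulietti, Hammerlindl and Ravotti \cite{GHR}. They assume that $F$ is accessible, that $\psi$ is Schwartz on the fibers, and that on each fiber $\Phi$ is the Fourier transform of a finite measure with polynomial tails. Their main result \cite[Theorem 3.9]{GHR} is the bound
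\begin{equation}\label{eq:GHR}
|\cov(\Phi\circ F^n,\psi)|\le C\big(\LF(\Phi,n^{-\frac12+\ep})+n^{-k}\big)\qquad\text{for all }\ep,k>0,
\end{equation}
where $\LF(\Phi,r)$ is the average mass that these measures give to $(-r,r)\setminus\{0\}$.

Our main result, Theorem \ref{thm:main}, holds for every $f$ which is not a coboundary. It allows local observables of any positive Sobolev regularity, and global observables which are merely bounded and measurable on the fibers. It gives a full asymptotic expansion of the low frequency part of the correlations, and the exact order of the worst possible high frequency part. For \eqref{eq:GHR}, this has the following consequences.
\begin{itemize}
\item The radius $n^{-1/2+\ep}$ can be replaced by $\sqrt{2k\log n/(\varsigma^2n)}$, where $\varsigma^2$ is the asymptotic variance of $f$. The constant is optimal.
\item Accessibility can be replaced by a strictly weaker Diophantine condition, which is necessary and sufficient.
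\item Even for accessible $F$, the term $n^{-k}$ cannot be replaced by any fixed sequence decaying faster than all powers of $n$.
\end{itemize}
We also answer \cite[Question A.2]{GHR} affirmatively. Hence the upper bounds apply to all accessible extensions of mixing Anosov diffeomorphisms and basic sets.

The main new ingredient is a formula, up to multiplicative constants, for the spectral gap of the transfer operator twisted by $e^{-i\xi f}$. We resample a block of symbols of logarithmic length and record the resulting change $\Delta$ in the bi-infinite Birkhoff sum. The gap is then comparable to the mean of $1-\cos\xi\Delta$ divided by the length of the block (Theorem \ref{thm:gap}). The formula saturates at gaps of order $1/\log|\xi|$. Accordingly, our bounds match up to terms which decay faster than any power of $n$, and they do not decide which cocycles mix exponentially.

\subsection{Earlier work}

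Dolgopyat and N\'andori \cite{DoNa} deduce global-local mixing, without rates, from a mixing local limit theorem. Fernando and P\`ene \cite{FePe} prove expansions in that theorem for products of a function on the base and a regular integrable function on the fiber. For two Schwartz observables on an accessible skew product, asymptotics are given in \cite{GHR2}. For Diophantine random walks, see \cite{Bre}. As in these works on expansions, our treatment of low frequencies is based on Fourier analysis and on the classical perturbation theory of the leading eigenvalue.

The link between rapid mixing and Diophantine conditions is due to Dolgopyat, for suspension flows \cite{Dol1} and for compact group extensions \cite{Dol2}. We also use his frequency dependent norms, and his way of passing from integral to uniform contraction. Those results do not give the order of the gap. For a class of locally constant toral extensions, the mixing exponent is estimated in terms of the Diophantine type in \cite{GRS}. Our resampling quantities are analogous to the structure constants of Dolgopyat and Sarig for Markov chains \cite{DoSa}. The bisection argument in Section \ref{sec:resampling} is adapted from the theory of Glauber dynamics \cite{Mar,BCC}.

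\subsection{Outline of the paper}

Section \ref{sec:setup} states the consequences of the main theorem, which is itself stated in Section \ref{sec:main}. Section \ref{sec:onesided} reduces the problem to one-sided cocycles. Sections \ref{sec:resampling} and \ref{sec:contraction} contain the estimates on twisted transfer operators. The upper bounds and the expansion are proved in Section \ref{sec:proof}, and the lower bounds in Section \ref{sec:optimal}. Accessibility is treated in Section \ref{sec:access} and Appendix \ref{sec:appendix}.

\section{Setup and main results}\label{sec:setup}

Let $\sigma\colon\Sigma\to\Sigma$ be a two-sided subshift of finite type given by an aperiodic transition matrix, and let $\mu$ be the Gibbs measure of a H\"older potential. For $0<\theta<1$, put $d_\theta(x,y)=\theta^j$, where $j$ is maximal such that $x_i=y_i$ for $|i|<j$. We write $|w|_\theta$ for the Lipschitz constant, $\sF_\theta$ for the space of Lipschitz functions with the norm $\|w\|_\theta=\|w\|_\infty+|w|_\theta$, and $\|w\|_p$ for the norm of $L^p(\mu)$.

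Throughout, $f\colon\Sigma\to\R$ is H\"older, has zero average and is not cohomologous to zero. Thus, with $f_n=\sum_{j<n}f\circ\sigma^j$, we have $\varsigma^2:=\lim_n\frac1n\|f_n\|_2^2>0$; see \cite[Chapter 4]{PaPo}. We set
\[
F(x,r)=(\sigma x,r+f(x)),\qquad \nu=\mu\times\Leb,\qquad \cC_n(\Phi,\psi)=\int(\Phi\circ F^n)\,\psi\diff\nu
\]
for bounded $\Phi$ and integrable $\psi$. Let $\Phi_\mu(r)=\int\Phi(x,r)\diff\mu(x)$. When the limit $\nuav(\Phi)=\lim_{R\to\infty}\frac1{2R}\int_{-R}^R\Phi_\mu$ exists, we put
\[
\cov(\Phi\circ F^n,\psi)=\cC_n(\Phi,\psi)-\nuav(\Phi)\nu(\psi).
\]
We omit the complex conjugate on $\psi$, since all our classes are closed under conjugation.

We recall the classes used in \cite{GHR}. The class $\sL$ consists of the maps from $\Sigma$ to the Schwartz space which, for some $\theta$, are Lipschitz in every Schwartz seminorm. Let $\sG'$ be the class of functions
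\[
\Phi(x,r)=\int e^{-i\xi r}\diff\eta_x(\xi),
\]
where the finite complex measure $\eta_x$ is a H\"older function of $x$ in total variation. The class $\sG\subset\sG'$ is defined by the further condition $\sup_x|\eta_x|(\R\setminus[-R,R])=O(R^{-a})$ for some $a>0$. Finally,
\[
\LF(\Phi,r)=\int|\eta_x|\big((-r,r)\setminus\{0\}\big)\diff\mu(x).
\]

If $x,y\in\Sigma$ differ in finitely many coordinates, their \emph{homoclinic sum} is
\[
\Delta(x,y)=\sum_{j\in\Z}\big(f(\sigma^jy)-f(\sigma^jx)\big).
\]

\begin{definition}\label{def:dioph}
We call $f$ \emph{Diophantine} if there is $A>0$ with the following property. For every large $\xi$, there are $x,y\in\Sigma$ which agree outside an interval of length at most $A\log\xi$ and satisfy $|e^{i\xi\Delta(x,y)}-1|\ge\xi^{-A}$.
\end{definition}

If $F$ is accessible, then $f$ is Diophantine (Proposition \ref{prop:access}). The converse is false (\S\ref{sec:examples}).

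\begin{theorem}[Sharp low frequency bound]\label{thm:sharp}
Assume that $f$ is Diophantine. For all $\Phi\in\sG'$, $\psi\in\sL$ and $k\ge1$, there is $C$ such that, for all $n\ge2$,
\begin{equation}\label{eq:gauss}
|\cov(\Phi\circ F^n,\psi)|\le C\Big(\int_\Sigma\int_{\xi\ne0}e^{-\varsigma^2n\xi^2/2}\diff|\eta_x|(\xi)\diff\mu(x)+n^{-k}\Big).
\end{equation}
Given $K>0$, the bound
\begin{equation}\label{eq:radius}
\cov(\Phi\circ F^n,\psi)=O\Big(\LF\big(\Phi,K\sqrt{\log n/n}\big)+n^{-k}\Big)
\end{equation}
holds for all $\Phi\in\sG$ and $\psi\in\sL$ if and only if $K\ge\sqrt{2k}/\varsigma$.
\end{theorem}

The next result shows that neither the hypothesis nor the remainder can be improved.

\begin{theorem}[Slow global-local mixing]\label{thm:slow}\leavevmode
\begin{itemize}
\item[(a)] If $f$ is not Diophantine, there are $\Phi\in\sG$ with $\LF(\Phi,1)=0$ and $\psi\in\sL$ such that $\cov(\Phi\circ F^n,\psi)$ is not $O(n^{-\tau})$ for any $\tau>0$.
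\item[(b)] There is an accessible $F$ with the following property. For every sequence $a_n>0$ decaying faster than all powers of $n$, there are $\Phi\in\sG$ with $\LF(\Phi,1)=0$ and $\psi\in\sL$ such that $\cov(\Phi\circ F^n,\psi)$ is not $O(a_n)$.
\end{itemize}
\end{theorem}

We now turn to observables which have no spectral measure. Let $g_t$ be the centered Gaussian density of variance $t$.

\begin{theorem}[Polynomial global-local mixing]\label{thm:poly}
Assume that $f$ is Diophantine. Let $\psi\in\sL$, and let $\Phi$ be a bounded Borel function which is H\"older in $x$, uniformly in $r$. Then
\begin{equation}\label{eq:first}
\cC_n(\Phi,\psi)=\nu(\psi)\int\Phi_\mu(r)g_{\varsigma^2n}(r)\diff r+O(n^{-1/2}).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if $\frac1{2R}\int_{-R}^R\Phi_\mu=\nuav(\Phi)+O(R^{-\alpha})$ with $0<\alpha\le1$, then $\cov(\Phi\circ F^n,\psi)=O(n^{-\alpha/2})$;
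\item[(b)] if $\int\|\Phi(x,\cdot)\|_{L^p(\R)}\diff\mu<\infty$ with $1\le p<\infty$, then $\cov(\Phi\circ F^n,\psi)=O(n^{-1/(2p)})$.
\end{itemize}
\end{theorem}

The corresponding bound in \cite[Theorem 2.4]{GHR} is $n^{-1/(2p)+\ep}$, for $p\le2$ and with one derivative in $L^2$. For the example $\Phi=(1+|r|)^{-1}$ studied there, \eqref{eq:first} gives the leading term $\nu(\psi)\log n/(\varsigma\sqrt{2\pi n})$.

\begin{theorem}[Symbolic accessibility]\label{thm:symbolic}
Let $\Omega$ be a topologically mixing hyperbolic basic set of a diffeomorphism $T$, let $\pi\colon\Sigma\to\Omega$ be the coding given by a Markov partition, and let $f_\Omega\colon\Omega\to\R$ be H\"older. The skew product over $T|_\Omega$ defined by $f_\Omega$ is accessible if and only if the skew product over $\sigma$ defined by $f_\Omega\circ\pi$ is accessible.
\end{theorem}

In \cite[Appendix A]{GHR}, this equivalence is proved for Anosov diffeomorphisms of the two-torus, and symbolic accessibility is established for generic cocycles over Anosov diffeomorphisms and attractors. H\"older observables and equilibrium states lift under $\pi$; see \cite[Chapter 4]{Bow}. So the upper bounds of Theorem \ref{thm:sharp}, and Theorem \ref{thm:poly}, hold for every accessible centered extension of $T|_\Omega$.

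\section{The main result}\label{sec:main}

From now on, $\theta$ is any number close enough to $1$, depending on $f$ and on the potential. Constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line. They may depend on the system, on $\theta$ and on the parameters of the statement at hand, but never on $n$ or $\xi$.

\subsection{The gap function}

Let $J\subset\Z$ be an interval with $m$ elements. Choose $x$ according to $\mu$. Obtain $y$ by keeping the coordinates of $x$ outside $J$, and drawing those in $J$ afresh from their conditional law given the others. We define
\[
\gamma_m(\xi)=\E\big(1-\cos\xi\Delta(x,y)\big).
\]
This is an even continuous function which does not depend on the position of $J$. In Section \ref{sec:resampling} we prove that $0\le\gamma_m\le1$, and that there is $m_0$, depending only on $\mu$, such that
\begin{equation}\label{eq:growth}
\gamma_m(\xi)\le\gamma_n(\xi)\le C\frac nm\gamma_m(\xi)\qquad(n\ge m\ge m_0).
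\end{equation}
We fix such an $m_0$ and write $\gamma=\gamma_{m_0}$.

\begin{definition}
The \emph{gap function} is
\[
\Gamma(\xi)=\frac{\gamma_m(\xi)}{m},\qquad\text{where}\quad m=m(\xi)=m_0+\Big\lceil\log\frac{2+|\xi|}{\gamma(\xi)}\Big\rceil,
\]
with $\Gamma(\xi)=0$ if $\gamma(\xi)=0$. For $s,t>0$ we set
\[
\cR_s(t)=\sup_{\xi\ge1}\xi^{-s}e^{-t\Gamma(\xi)},\qquad
\beta=\limsup_{\xi\to\infty}\frac{\log(1/\gamma(\xi))}{\log\xi}\in[0,\infty].
\]
\end{definition}

By \eqref{eq:growth},
\begin{equation}\label{eq:Gg}
\gamma(\xi)/m(\xi)\le\Gamma(\xi)\le C\gamma(\xi).
\end{equation}
Since $2\gamma_m(\xi)=\E|e^{i\xi\Delta}-1|^2$, the function $\sqrt{\gamma_m}$ is subadditive. In particular, the zeros of $\gamma$ form a group, which is trivial if $\beta<\infty$. For every $\beta'>\beta$ we therefore have $\Gamma(\xi)\ge c\xi^{-\beta'}$ on $[1,\infty)$, and so
\begin{equation}\label{eq:Rpoly}
\cR_s(t)\le Ct^{-s/\beta'}.
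\end{equation}
Proposition \ref{prop:dioph} shows that $\beta<\infty$ exactly when $f$ is Diophantine.

\subsection{The classes of global and local observables}

\begin{definition}[Global observables]
Let $\sB$ be the space of Borel functions $\Phi$ on $\Sigma\times\R$ such that
\[
\|\Phi\|:=\sup|\Phi|+\sup\theta^{-m}\Big|\int_I\big(\Phi(x,r)-\Phi(y,r)\big)\diff r\Big|<\infty.
\]
The second supremum is over all $m\ge0$, all $x,y$ which agree on $[-m,\infty)$, and all intervals $I$ of length at most $1$.
\end{definition}

Every bounded Borel function which is H\"older in $x$, uniformly in $r$, lies in $\sB$ for $\theta$ close to $1$. This covers $\sG'$. The space $\sB$ also contains \emph{every} bounded Borel function of $(x_i)_{i\ge0}$ and $r$.

We write $\wh\psi_\xi(x)=\int\psi(x,r)e^{-i\xi r}\diff r$.

\begin{definition}[Local observables]
For $s>0$, let $\sL^s$ be the space of fiberwise integrable functions $\psi$ such that $\xi\mapsto\wh\psi_\xi$ is a smooth curve in $\sF_\theta$ and, for every $q\ge0$, the following norm is finite:
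\begin{multline*}
\|\psi\|_{s,q}:=\Big(\int(1+|\xi|)^{2s}\big(\|\wh\psi_\xi\|_2^2+\|\partial_\xi\wh\psi_\xi\|_2^2\big)\diff\xi\Big)^{1/2}\\
+\max_{j\le q}\sup_\xi\Big(\|\partial_\xi^j\wh\psi_\xi\|_\infty+\frac{|\partial_\xi^j\wh\psi_\xi|_\theta}{1+|\xi|}\Big).
\end{multline*}
\end{definition}

The first term measures $s$ derivatives of $\psi$ and $r\psi$ along the fibers in $L^2(\nu)$. For $\theta$ close to $1$, a function in $\sL$ belongs to every $\sL^s$, and a compactly supported H\"older function belongs to some $\sL^s$.

In place of $\LF$ we use the heat semigroup $P_t\Phi=\Phi*g_t$. All convolutions are taken along the fibers. For $k\ge2$, put
\[
\cE_k(\Phi,t)=\int_\Sigma\int_\R\frac{|P_t\Phi(x,\sqrt t\,u)|}{(1+|u|)^k}\diff u\diff\mu(x).
\]

\subsection{Statement of the main result}

\begin{theorem}[Sharp global-local mixing]\label{thm:main}
There are constants $c_*,C_*>0$ and polynomials $Q_0=1,Q_1,Q_2,\dots$ such that the following holds. Let $s>0$, let $k\ge2$ be an integer and let $0<b<\varsigma^2$. Then there are $q,c,C$ such that, for all $n\ge1$:
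\begin{itemize}
\item[(i)] For all $\Phi\in\sB$ and $\psi\in\sL^s$,
\[
|\cC_n(\Phi,\psi)|\le C\|\psi\|_{s,q}\Big(\cE_k(\Phi,bn)+\|\Phi\|\big(\cR_s(c_*n)+n^{-k}\big)\Big).
\]
If also $\Phi\in\sG'$, then $\cE_k(\Phi,bn)$ can be replaced by $\iint(e^{-\varsigma^2n\xi^2/2}+n^{-k})\diff|\eta_x|\diff\mu$.
\item[(ii)] For all $\Phi\in\sB$ and $\psi\in\sL^s$, there is a bounded function $\phi$ on $\R$, independent of $n$ and $k$, such that $\phi-\nu(\psi)\Phi_\mu$ has a bounded primitive and
\begin{multline*}
\Big|\cC_n(\Phi,\psi)-\sum_{j<2k}n^{-j/2}\int\phi(\sqrt n\,u)Q_j(u)g_{\varsigma^2}(u)\diff u\Big|\\
\le C\|\Phi\|\,\|\psi\|_{s,q}\big(\cR_s(c_*n)+n^{-k}\big).
\end{multline*}
\item[(iii)] There are $\xi\ge1$, $\Phi(x,r)=v(x)e^{-i\xi r}$ in $\sG$ and $\psi\in\sL$, with $\|\Phi\|\le1$ and $\|\psi\|_{s,q}\le1$, such that
\[
|\cC_n(\Phi,\psi)|\ge c\,\cR_s(C_*n)-Ce^{-c\sqrt n}.
\]
\end{itemize}
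\end{theorem}

In (iii) we have $\nuav(\Phi)=0$ and $\cE_k(\Phi,bn)\le Ce^{-bn/2}$. Thus $\cR_s$ is the true order of the remainder in (i), up to constants and rapidly decaying terms.

\subsection{Proof of Theorem \ref{thm:poly} and of the upper bounds in Theorem \ref{thm:sharp}}

Let $f$ be Diophantine and $\psi\in\sL$. By \eqref{eq:Rpoly}, we can choose $s$ so large that $\cR_s(c_*n)=O(n^{-k})$.

Let $\Phi\in\sG'$ and $v(x)=\eta_x(\{0\})$. Dominated convergence gives $\nuav(\Phi)=\mu(v)$, and exponential mixing of the base gives $\cC_n(v,\psi)=\mu(v)\nu(\psi)+O(\rho^n)$. So \eqref{eq:gauss} follows from (i), applied to $\Phi-v$. If $K\ge\sqrt{2k}/\varsigma$, the Gaussian weight is at most $n^{-k}$ for $|\xi|\ge K\sqrt{\log n/n}$, and \eqref{eq:radius} follows.

For \eqref{eq:first} we use (ii). The terms with $j\ge1$ are $O(n^{-1/2})$. In the term $j=0$, an integration by parts replaces $\phi$ by $\nu(\psi)\Phi_\mu$, at the cost $C\int|g_{\varsigma^2n}'|=O(n^{-1/2})$. In case (a), the function $G(R)=\int_{-R}^R(\Phi_\mu-\nuav(\Phi))$ is $O(R^{1-\alpha})$, so
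\[
\int(\Phi_\mu-\nuav(\Phi))g_t=-\int_0^\infty Gg_t'=O(t^{-\alpha/2}).
\]
In case (b) we have $\nuav(\Phi)=0$, and $\cE_2(\Phi,t)\le Ct^{-1/(2p)}$ by H\"older's inequality. We conclude by (i).\qed

\subsection{Examples}\label{sec:examples}

We use two facts recalled in Section \ref{sec:access}. The skew product is accessible if and only if the group of heights of closed $su$-paths is $\R$, and this group contains all homoclinic sums.

\smallskip
\emph{A Diophantine cocycle which is not accessible.} Take a Bernoulli measure on three symbols. Let $f$ depend only on $x_0$ and take the values $0,1,\alpha$, up to an additive constant. All heights lie in $\Z+\alpha\Z$, so $F$ is not accessible. Here $\gamma_m(\xi)=1-|\mu(e^{i\xi f})|^{2m}$, whence
\[
\gamma(2\pi t)\asymp\dist(t,\Z)^2+\dist(\alpha t,\Z)^2 .
\]
Thus $f$ is Diophantine exactly when $\alpha$ is neither rational nor Liouville.

\smallskip
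\emph{Accessible cocycles with any exponent $\beta\in(0,\infty)$.} Take the full shift on $\{0,1,*\}$ with the Bernoulli measure of weights $(p/2,p/2,1-p)$. Call two sites \emph{linked} if both carry the symbol $1$ and there is no $*$ between them. Let
\[
f(x)=\sum_{j\ge1}2^{-j}\mathbf 1\{0\text{ and }j\text{ are linked in }x\}-\text{const},
\]
where the constant makes the average zero. This function is H\"older.

Suppose that $x_{-1}=*$ and $x_0=0$, and let $y$ be obtained by changing $x_0$ to $1$. Then $\Delta(x,y)=\sum_jx_j2^{-j}$, the sum running over the $j\ge1$ before the next $*$. These numbers fill $[0,1]$, so $F$ is accessible.

Given a large $\xi$, choose $l$ with $\pi/2<2^{-l}\xi\le\pi$. Keeping only the pairs above whose next $*$ is at the site $l+1$, we get
\[
\gamma(\xi)\ge\gamma_1(\xi)\ge cp^l\,2^{-l}\sum_{0\le j<2^l}\big(1-\cos(2^{-l}j\xi)\big)\ge\tfrac c2\,p^l ,
\]
because the sum of the cosines is bounded. On the other hand, let $\xi=2\pi2^l$. Then $\xi\Delta(x,y)\in2\pi\Z$, unless $x$ or $y$ has $l$ consecutive symbols other than $*$ on an interval meeting $J$. Hence $\gamma(2\pi2^l)\le Clp^l$. It follows that $\beta=\log_2(1/p)$.

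\section{Skew products over one-sided subshifts}\label{sec:onesided}

\subsection{Reduction}

Call a function \emph{one-sided} if it depends only on $(x_i)_{i\ge0}$, and let $\sF_\theta^+\subset\sF_\theta$ be the subspace of one-sided functions. By \cite[Proposition 1.2]{PaPo}, we can write $f=f^++h-h\circ\sigma$ with $f^+$ one-sided. Likewise, $\mu$ is the Gibbs measure of a normalized one-sided potential $\varphi$. Our requirement on $\theta$ is that $f^+,h,\varphi\in\sF_\theta$.

Replacing $f$ by $f^+$ changes neither $\Delta$ nor $\varsigma$. It preserves $\cC_n(\Phi,\psi)$ if we replace the observables by $\Phi(x,r-h(x))$ and $\psi(x,r-h(x))$. This substitution changes $\|\Phi\|$, $\|\psi\|_{s,q}$ and $\cE_k(\Phi,bn)$ by bounded factors. Indeed, translating $I$ by $t$ changes $\int_I\Phi$ by at most $2|t|\sup|\Phi|$, and $\wh\psi_\xi$ is multiplied by $e^{-i\xi h}$. The substitution also preserves $|\eta_x|$, and changes $\Phi_\mu$ by a function with bounded primitive. The \emph{twisted correlations}
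\[
\cI_n^\xi(v,w)=\int(v\circ\sigma^n)\,e^{-i\xi f_n}w\diff\mu
\]
of $f$ and $f^+$ are related by
\begin{equation}\label{eq:conj}
\cI_n^{\xi,f}(v,w)=\cI_n^{\xi,f^+}(e^{i\xi h}v,e^{-i\xi h}w).
\end{equation}
\emph{Until the end of Section \ref{sec:proof}, we assume that $f$ is one-sided.}

\subsection{Transfer operators}

On one-sided functions, let
\[
Lw(x)=\sum_{\sigma y=x}e^{\varphi(y)}w(y),\qquad\cL_\xi w=L(e^{-i\xi f}w),
\]
where the preimages are taken in the one-sided shift. Then $(\cL_\xi^nw)\circ\sigma^n$ is the conditional expectation of $e^{-i\xi f_n}w$ given $(x_i)_{i\ge n}$. In particular, for real $\xi$, the operator $\cL_\xi$ does not increase $L^p$ norms. We use the spectral gap and the Lasota--Yorke inequality \cite[Chapter 2]{PaPo}: for some $C_0\ge1$ and all $\xi\in\R$,
\begin{equation}\label{eq:LY}
\|L^nw-\mu(w)\|_\theta\le C\rho^n\|w\|_\theta,\qquad
|\cL_\xi^nw|_\theta\le\theta^n|w|_\theta+C_0(1+|\xi|)\|w\|_\infty .
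\end{equation}
Put $H=2C_0(1+|\xi|)$ and $\|w\|_H=\max\{\|w\|_\infty,|w|_\theta/H\}$. For an admissible word $\ba$ of length $\ell$, let $[\ba]$ be its cylinder on the sites $[0,\ell)$, and set
\[
w_\ba=\cL_\xi^\ell\mathbf 1_{[\ba]}/\mu[\ba].
\]

\begin{lemma}\label{lem:basic}
For $\xi\in\R$ and $w\in\sF_\theta^+$:
\begin{itemize}
\item[(a)] $\|\cL_\xi^n\|_H\le3/2$;
\item[(b)] $\|\cL_\xi^nw\|_H\le\|w\|_1+C\rho^n\|w\|_\theta$;
\item[(c)] $\|w_\ba\|_1=1$ and $\|w_\ba\|_H\le C$, uniformly in $\ba$;
\item[(d)] the joint law of $(x_i)_{i<0}$ and $(x_i)_{i\ge n}$ has density $1+O(\rho^n)$ with respect to the product of its marginals.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:LY}. For (b), let $w'=\cL_\xi^{\lfloor n/2\rfloor}w$. Then $|w'|\le L^{\lfloor n/2\rfloor}|w|\le\|w\|_1+C\rho^n\|w\|_\theta$ and $|w'|_\theta\le H\|w\|_\theta$. Now apply \eqref{eq:LY} to $w'$.

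For (c), note that $w_\ba(x)=e^{\varphi_\ell(\ba x)-i\xi f_\ell(\ba x)}/\mu[\ba]$ if $\ba x$ is admissible, and $w_\ba(x)=0$ otherwise. So $|w_\ba|=L^\ell\mathbf 1_{[\ba]}/\mu[\ba]$, which has integral $1$ and is bounded by the Gibbs property. Moreover, $x\mapsto\varphi_\ell(\ba x)$ and $x\mapsto f_\ell(\ba x)$ have Lipschitz constants independent of $\ba$.

Finally, (c) with $\xi=0$ gives $L^nw_\ba=1+O(\rho^n)$. This is (d) on cylinders, and the general case follows.
\end{proof}

\subsection{An expression for the correlation function}

Let $\sV$ be the space of Borel functions on $\Sigma$ such that
\[
\|v\|_{\sV}=\sup|v|+\sup\{\theta^{-m}|v(x)-v(y)|:m\ge0,\ x=y\text{ on }[-m,\infty)\}<\infty.
\]
For each symbol, fix an admissible past. Let $v^{(m)}(x)$ be the value of $v$ at the point obtained from $x$ by replacing $(x_i)_{i<-m}$ with the past attached to $x_{-m}$. Then $|v-v^{(m)}|\le\theta^m\|v\|_\sV$, and $v^{(m)}\circ\sigma^m$ is one-sided.

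For $w\in\sF_\theta$, let $w^+$ be its conditional expectation given $(x_i)_{i\ge0}$. It is the uniform limit of $(w^{(m)})^+=L^m(w^{(m)}\circ\sigma^m)$. Since $|w^{(m)}\circ\sigma^m|_\theta\le\theta^{-m}|w|_\theta$, \eqref{eq:LY} gives $\|w^+\|_\theta\le C\|w\|_\theta$. For $m\le n$ and complex $\xi$, we have
\begin{equation}\label{eq:I}
\cI_n^\xi(v^{(m)},w)=\int(v^{(m)}\circ\sigma^m)\,e^{-i\xi f_m}\,\cL_\xi^{n-m}w^+\diff\mu .
\end{equation}
Write $\Phi_r=\Phi(\cdot,r)$. If $\wh\psi$ is a smooth compactly supported curve in $\sF_\theta$, then the change of variable $r\mapsto r-f_n(x)$ and Fourier inversion give
\begin{equation}\label{eq:C}
\begin{split}
\cC_n(\Phi,\psi)&=\int_\R\Big(\int_\Sigma\Phi(\sigma^nx,r)\,\psi(x,r-f_n(x))\diff\mu\Big)\diff r\\
&=\int_\R\Big(\frac1{2\pi}\int e^{i\xi r}\,\cI_n^\xi(\Phi_r,\wh\psi_\xi)\diff\xi\Big)\diff r,
\end{split}
\end{equation}
and the two inner integrals agree for every $r$. This formula does not involve the Fourier transform of $\Phi$.

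Fix a smooth even function $\chi$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Put $\chi_\Lambda(\xi)=\chi(\xi/\Lambda)$, and let $\check\chi_\Lambda$ be its inverse Fourier transform. For $\Lambda\ge1$ and $\Phi\in\sB$,
\begin{equation}\label{eq:mollify}
\sup|\Phi*\check\chi_\Lambda|\le C\|\Phi\|,\qquad\sup_r\|(\Phi*\check\chi_\Lambda)_r\|_\sV\le C\Lambda\|\Phi\|.
\end{equation}
The second bound follows by integrating by parts, since $\int(1+|u|)|\check\chi_\Lambda'(u)|\diff u\le C\Lambda$. Finally, $F$ commutes with translations of the fibers, so $\cC_n(\Phi*g,\psi)=\cC_n(\Phi,\psi*g)$ for every even $g\in L^1(\R)$.

\section{Resampling}\label{sec:resampling}

In this section we prove \eqref{eq:growth}. For a finite interval $J$, let $E_J$ be the conditional expectation given the coordinates \emph{outside} $J$. Let $x^*$ be obtained from $x$ by replacing its block on $J$ with the lexicographically first block that fits there, and set
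\[
Y_J(x)=e^{-i\xi\Delta(x^*,x)}.
\]
If $x,y$ agree outside a subinterval $J'\subset J$, then $x^*=y^*$, and so $Y_J(x)\overline{Y_J(y)}=e^{i\xi\Delta(x,y)}$. By conditional independence,
\begin{equation}\label{eq:var}
1-\gamma_{|J'|}(\xi)=\|E_{J'}Y_J\|_2^2,\qquad\gamma_{|J'|}(\xi)=\|Y_J-E_{J'}Y_J\|_2^2 .
\end{equation}
Thus $0\le\gamma_m\le1$, and $\gamma_m$ is non-decreasing in $m\ge1$.

\begin{lemma}
There are $m_0$ and $C$, depending only on $\mu$, such that $\gamma_n\le C(n/m)\gamma_m$ for all $n\ge m\ge m_0$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\sqrt m\rceil$, $J_1=[0,m)$, $J_2=[m-\ell,2m-\ell)$ and $J=J_1\cup J_2$. Put $Y=Y_J$ and $Y'=E_{J_1\cap J_2}Y$. Then $Y'$ is a function of the two half-sequences $(x_i)_{i<m-\ell}$ and $(x_i)_{i\ge m}$. By Lemma \ref{lem:basic}(d), their joint law has density in $[1-\ep,1+\ep]$ with respect to the product of the marginals, where $\ep=C\rho^\ell<\frac12$ if $m_0$ is large.

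For the product measure, the analogues of $E_{J_1}$ and $E_{J_2}$ act on different factors. They are therefore commuting orthogonal projections, and their product is the analogue of $E_J$. For any two such projections, $1-PQ\le(1-P)+(1-Q)$.

Now $\|Y'-E_JY'\|_2^2$ is the squared distance from $Y'$ to the functions of the coordinates outside $J$, and likewise for $J_1$ and $J_2$. Passing from the product measure to $\mu$ multiplies each squared distance by a factor in $[1-\ep,1+\ep]$. Hence
\[
\|Y'-E_JY'\|_2^2\le\frac{1+\ep}{1-\ep}\Big(\|Y'-E_{J_1}Y'\|_2^2+\|Y'-E_{J_2}Y'\|_2^2\Big).
\]
Replacing $Y'$ by $Y$ adds $\|Y-Y'\|_2^2$ to each of the three squared norms, so the inequality persists. By \eqref{eq:var}, with $m'=2m-\ell$, we obtain
\[
\gamma_{m'}\le2\,\frac{1+\ep}{1-\ep}\,\gamma_m,\qquad\text{and so}\qquad\frac{\gamma_{m'}}{m'}\le(1+Cm^{-1/2})\frac{\gamma_m}m .
\]
For large $m_0$ we have $\frac32m\le m'\le2m$. So the product of the factors along the iterates of $m\mapsto m'$ is bounded, and some iterate lies in $[n,2n]$. We conclude by monotonicity.
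\end{proof}

\section{Contraction}\label{sec:contraction}

\subsection{The size of the spectral gap}

\begin{theorem}\label{thm:gap}
There are constants $c,c_1,C>0$ such that, for all $\xi\in\R$ and $n\ge1$:
\begin{itemize}
\item[(a)] $\|\cL_\xi^n\|_H\le2e^{-cn\Gamma(\xi)}$;
\item[(b)] if $\Gamma(\xi)\log(2+|\xi|)\le c_1$, there is $w\in\sF_\theta^+$ with $\|w\|_H\le1$ and $\|\cL_\xi^nw\|_1\ge ce^{-Cn\Gamma(\xi)}$.
\end{itemize}
In particular, if $\varrho_\xi$ is the spectral radius of $\cL_\xi$ on $\sF^+_\theta$, then uniformly in $\xi\in\R$,
\[
\min\Big\{-\log\varrho_\xi,\frac1{\log(2+|\xi|)}\Big\}\asymp\Gamma(\xi).
\]
\end{theorem}

We first compare $\cL_\xi^n$ with the quantities $\gamma_m$, in both directions.

\begin{lemma}\label{lem:upper}
If $m\ge1$ and $\gamma_m=\gamma_m(\xi)>0$, then
\[
\|\cL_\xi^n\|_H\le2\exp\Big(-\frac{c\,n\,\gamma_m}{m+\log(H/\gamma_m)}\Big),
\]
with $c$ independent of $m$.
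\end{lemma}

\begin{proof}
Let $\|w\|_H\le1$ and $\ell\ge1$. Put $J=[\ell,\ell+m)$, $N=\ell+m$ and $Z=e^{-i\xi f_N}$. Choose a function $w'$ of $x_0,\dots,x_{\ell-1}$ with $|w'|\le1$ and $|w-w'|\le H\theta^\ell$. Conditioning on fewer coordinates does not increase the $L^1$ norm, so
\[
\|\cL_\xi^Nw\|_1\le\|E_J(Zw)\|_1\le\|w'E_JZ\|_1+H\theta^\ell\le\|E_JZ\|_2+H\theta^\ell .
\]
If $x,y$ agree outside $J$, then $f_N(y)-f_N(x)=\Delta(x,y)+O(\theta^\ell)$, because $f$ is one-sided. Hence $\|E_JZ\|_2^2\le1-\gamma_m+CH\theta^\ell$. By Lemma \ref{lem:basic}(a) and (b),
\[
\|\cL_\xi^{N+\ell}w\|_H\le\|\cL_\xi^Nw\|_1+CH\rho^\ell\le1-\gamma_m/2+CH\rho^\ell .
\]
For $\ell=\lceil C\log(H/\gamma_m)\rceil$ this gives $\|\cL_\xi^{m+2\ell}\|_H\le1-\gamma_m/4$. We iterate, and use Lemma \ref{lem:basic}(a) for the remaining steps.
\end{proof}

\begin{lemma}\label{lem:lower}
For all $n\ge1$, we have $\sup_\ba\|\cL_\xi^nw_\ba\|_1\ge1-\gamma_n(\xi)$.
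\end{lemma}

\begin{proof}
Let $J=[0,n)$, and let $\mathcal A_\ell$ be the $\sigma$-algebra generated by the coordinates in $[-\ell,0)\cup[n,\infty)$. Put $Z_\ell=\exp(-i\xi\sum_{j=-\ell}^{n-1}f\circ\sigma^j)$. Summing over the words of length $\ell$ and shifting by $\ell$, we get
\[
\sum_\ba\mu[\ba]\,\|\cL_\xi^nw_\ba\|_1=\sum_\ba\|\cL_\xi^{n+\ell}\mathbf 1_{[\ba]}\|_1=\|\E(Z_\ell\mid\mathcal A_\ell)\|_1\ge\|\E(Z_\ell\mid\mathcal A_\ell)\|_2^2 .
\]
The function $Z_\ell(x^*)$ is $\mathcal A_\ell$-measurable and has modulus one, and $Z_\ell(x)/Z_\ell(x^*)\to Y_J(x)$ uniformly. By martingale convergence, the right hand side tends to $\|E_JY_J\|_2^2=1-\gamma_n(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $\Gamma(\xi)=0$, then all $\gamma_n(\xi)$ vanish by \eqref{eq:growth}, and both claims follow from Lemmas \ref{lem:basic} and \ref{lem:lower}. Assume that $\Gamma=\Gamma(\xi)>0$ and let $m=m(\xi)$. Since $\gamma_m\ge\gamma$, we have $\log(H/\gamma_m)\le Cm$, so (a) follows from Lemma \ref{lem:upper}.

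For (b), we show that an iterate of order $1/\Gamma$ is close to a rank one operator. Let $\ep>0$ be a small constant and $N=\lfloor\ep/\Gamma\rfloor$. Until the last line of the proof of (b), the constants $C$ do not depend on $\ep$. By \eqref{eq:Gg},
\[
m\Gamma\le\Gamma\big(C+\log(2+|\xi|)+\log(1/\Gamma)\big).
\]
So, if $c_1$ is small in terms of $\ep$, then $N\ge m$ and $H\rho^N\le\ep$. By \eqref{eq:growth}, $\gamma_{3N}\le C\ep$.

Lemma \ref{lem:lower} gives a word $\ba$ such that $\|\cL_\xi^{3N}w_\ba\|_1\ge1-C\ep$. Put $u_j=\cL_\xi^{jN}w_\ba$ for $j=1,2,3$. By Lemma \ref{lem:basic},
\[
1-C\ep\le\|u_j\|_1\le\|u_j\|_H\le1+C\ep\le2 .
\]
Write $\approx$ for equality up to $O(\sqrt\ep)$ in $L^2(\mu)$. The last display gives $|u_j|\approx1$. Let $Z=e^{-i\xi f_N}$. The function $u_2\circ\sigma^N$ is an orthogonal projection of $Zu_1$, and $\|u_1\|_2^2-\|u_2\|_2^2\le C\ep$. Hence $Zu_1\approx u_2\circ\sigma^N$.

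Let $\omega(v)=\int v\overline{u_1}\diff\mu$. For $\|v\|_H\le2$ we obtain
\[
\cL_\xi^Nv\approx L^N(Zu_1\cdot\overline{u_1}v)\approx u_2\,L^N(\overline{u_1}v)\approx\omega(v)u_2,
\]
where the last step uses \eqref{eq:LY} and $H\rho^N\le\ep$. Taking $v=u_2$ gives $u_3\approx\omega(u_2)u_2$. So $|\omega(u_2)|\ge1-C\sqrt\ep$, and then $|\omega(u_3)|\ge|\omega(u_2)|^2-C\sqrt\ep\ge\frac34$. Applying Lemma \ref{lem:basic}(b) to $\cL_\xi^Nv-\omega(v)u_2$, we get
\[
\|\cL_\xi^{2N}v-\omega(v)u_3\|_H\le C\sqrt\ep\,\|v\|_H\qquad\text{for all }v\in\sF_\theta^+.
\]

Consider the cone $\{v:\|v\|_H\le8|\omega(v)|\}$, which contains $u_3$. If $\ep$ is small, every $v$ in the cone satisfies
\[
|\omega(\cL_\xi^{2N}v)|\ge\tfrac12|\omega(v)|,\qquad\|\cL_\xi^{2N}v\|_H\le4|\omega(v)|.
\]
So the cone is invariant, and $\|\cL_\xi^{2Nj}u_3\|_1\ge\frac12|\omega(\cL_\xi^{2Nj}u_3)|\ge\frac38\,2^{-j}$. As $\|\cL_\xi^nu_3\|_1$ is non-increasing in $n$ and $N\ge\ep/(2\Gamma)$, part (b) holds with $w=u_3/2$.

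The last assertion follows from (a), (b) and $\Gamma(\xi)\le1/\log(2+|\xi|)$.
\end{proof}

\subsection{Low frequencies}

By analytic perturbation theory \cite[Chapter 4]{PaPo}, for complex $\xi$ near $0$ we have $\cL_\xi^n=\lambda_\xi^n\Pi_\xi+O(\rho^n)$ on $\sF^+_\theta$. The projections $\Pi_\xi$ are uniformly bounded, and
\[
\log\lambda_\xi=-\varsigma^2\xi^2/2+\xi^3\Theta(\xi)
\]
with $\Theta$ holomorphic. Fix $b<b'<\varsigma^2$. We take $\kappa\in(0,1)$ so small that these facts and the next lemma hold for $|\xi|<2\kappa$, and that $|\lambda_\xi|\le e^{-b'\xi^2/2}$ on $[-\kappa,\kappa]$.

\begin{lemma}\label{lem:B}
There is a holomorphic family $B_\xi$, $|\xi|<2\kappa$, of bounded bilinear forms on $\sV\times\sF_\theta$ such that $B_0(v,w)=\mu(v)\mu(w)$ and, for $\xi\in[-\kappa,\kappa]$,
\[
|\cI_n^\xi(v,w)-\lambda_\xi^nB_\xi(v,w)|\le C\rho^n\|v\|_\sV\|w\|_\theta .
\]
\end{lemma}

\begin{proof}
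Apply \eqref{eq:I} at the times $n$ and $n+1$, with $m=\lfloor n/2\rfloor$. We have $\cL_\xi^{j+1}-\lambda_\xi\cL_\xi^j=O(\rho^j)$ and $|v-v^{(m)}|\le\theta^m\|v\|_\sV$. So the form $\cI_{n+1}^\xi-\lambda_\xi\cI_n^\xi$ has norm at most $Ce^{C\kappa n}\rho^n$, with $C$ and $\rho$ independent of $\kappa$. Also $|\lambda_\xi|\ge e^{-C\kappa}$. For small $\kappa$, the holomorphic forms $\lambda_\xi^{-n}\cI_n^\xi$ therefore converge uniformly and exponentially fast. Let $B_\xi$ be their limit. Its value at $0$ is given by mixing.
\end{proof}

The behaviour near $0$ also controls the width of the resonances at high frequencies. This will allow us to treat all bounded observables with no loss in the rate.

\begin{lemma}\label{lem:thin}
If $N$ is large and $I\subset[-e^{\sqrt N},e^{\sqrt N}]$ is a closed interval of length $\kappa$, then $\int_I\|\cL_\xi^N\|_H\diff\xi\le CN^{-1/2}$.
\end{lemma}

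\begin{proof}
Let $M=\lceil\sqrt N\rceil$. For $0<|\zeta|\le\kappa$, Lemma \ref{lem:lower} gives $1-\gamma_n(\zeta)\le Ce^{-cn\zeta^2}$. So $\gamma_n(\zeta)\ge\frac12$ for some $n\le C\zeta^{-2}$. Using monotonicity if $n\le M$, and \eqref{eq:growth} otherwise, we get $\gamma_M(\zeta)\ge c\min\{1,M\zeta^2\}$.

Let $\xi_0$ minimize $\gamma_M$ on $I$. By subadditivity of $\sqrt{\gamma_M}$, we have $\gamma_M(\xi-\xi_0)\le4\gamma_M(\xi)$ for $\xi\in I$. We use Lemma \ref{lem:upper} if $\gamma_M(\xi)\ge1/N$, and Lemma \ref{lem:basic}(a) otherwise, to obtain
\[
\|\cL_\xi^N\|_H\le Ce^{-cN\gamma_M(\xi)/M}\le Ce^{-cN(\xi-\xi_0)^2}+Ce^{-c\sqrt N}.
\]
It remains to integrate over $I$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(i) and (ii)}\label{sec:proof}

The Cauchy--Schwarz inequality with the weight $N+r^2$, followed by Plancherel's formula, gives for every $N\ge1$
\begin{equation}\label{eq:CS}
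\|U\|_{L^1(\nu)}^2\le C\int\Big(N^{1/2}\|\wh U_\xi\|_2^2+N^{-1/2}\|\partial_\xi\wh U_\xi\|_2^2\Big)\diff\xi .
\end{equation}
In particular $\|\psi\|_{L^1(\nu)}\le C\|\psi\|_{s,0}$, so we may assume that $n$ is large. We normalize $\|\Phi\|=\|\psi\|_{s,q}=1$, where $q$ is large in terms of $k$.

Let $\Lambda=n^{k/s}$, and split $\psi=\psi^0+\psi^1+\psi^2$, where
\[
\wh\psi^0=\chi_{\kappa/2}\wh\psi,\qquad\wh\psi^1=(\chi_\Lambda-\chi_{\kappa/2})\wh\psi,\qquad\wh\psi^2=(1-\chi_\Lambda)\wh\psi .
\]
By \eqref{eq:CS} with $N=1$, we have $|\cC_n(\Phi,\psi^2)|\le C\Lambda^{-s}=Cn^{-k}$.

\subsection{Step 1: high frequencies}

We claim that
\begin{equation}\label{eq:high}
|\cC_n(\Phi,\psi^1)|\le C\big(\cR_s(c_*n)+\rho^n\big).
\end{equation}
If $\gamma$ has a non-zero root, then it has one in $[1,\infty)$. In that case $\cR_s$ is bounded below and there is nothing to prove. Otherwise, $\Gamma$ is bounded below on $[\kappa/4,1]$ by \eqref{eq:Gg}, and we assume this from now on.

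Put $N=\lfloor n/8\rfloor$ and $m=n-4N$. Replacing $\Phi$ by $\Phi'=\Phi*\check\chi_{2\Lambda}$ does not change $\cC_n(\Phi,\psi^1)$. By \eqref{eq:mollify}, replacing each $\Phi'_r$ by $(\Phi'_r)^{(m)}$ then changes it by $O(\Lambda\theta^m)$. Define $U$ by
\[
\wh U_\xi=\cL_\xi^{4N}W_\xi,\qquad W_\xi=(\wh\psi^1_\xi)^+ .
\]
By \eqref{eq:I} and \eqref{eq:C}, we have $\cC_n((\Phi')^{(m)},\psi^1)=\cC_m((\Phi')^{(m)},U)$, which is at most $C\|U\|_{L^1(\nu)}$ in modulus. It remains to bound this norm.

Let $e(\xi)=\|\cL_\xi^N\|_H$. By Lemma \ref{lem:basic}(b),
\begin{equation}\label{eq:1toinf}
\|\cL_\xi^{2N}w\|_\infty\le e(\xi)\|w\|_1+C\rho^N\|w\|_\theta .
\end{equation}
The derivative $D=\partial_\xi\cL_\xi^{2N}$ is given by
\[
Dw=-i\cL_\xi^{2N}(f_{2N}w)=-i\sum_{j<2N}\cL_\xi^{2N-j}(f\cL_\xi^jw).
\]
Since $\|f_{2N}\|_2\le C\sqrt N$, it satisfies
\[
\|Dw\|_1\le C\sqrt N\|w\|_2,\qquad\|Dw\|_2\le C\sqrt N\|w\|_\infty,\qquad\|Dw\|_\theta\le CNH\|w\|_\theta .
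\]
Now
\[
\partial_\xi\wh U_\xi=D\cL_\xi^{2N}W_\xi+\cL_\xi^{2N}DW_\xi+\cL_\xi^{4N}\partial_\xi W_\xi .
\]
Each term contains a factor $\cL_\xi^{2N}$, to which we apply \eqref{eq:1toinf}. As $|\xi|\le\Lambda$, all the Lipschitz norms that appear are polynomial in $n$. Therefore
\begin{align*}
\|\wh U_\xi\|_2&\le Ce(\xi)\|\wh\psi_\xi\|_2+C\rho^n,\\
\|\partial_\xi\wh U_\xi\|_2&\le Ce(\xi)\big(\sqrt N\|\wh\psi_\xi\|_2+\|\partial_\xi\wh\psi_\xi\|_2\big)+C\rho^n .
\end{align*}
The support of $\wh U$ lies in $\kappa/4\le|\xi|\le\Lambda$. There, Theorem \ref{thm:gap}(a) gives
\[
e(\xi)\le C(1+|\xi|)^{2s}\big(\cR_s(c_*n)^2+\rho^n\big),
\]
with $c_*$ depending only on the system and on $\theta$. We insert these bounds in \eqref{eq:CS}, using the last one for only one of the two factors $e(\xi)$. This gives $\|U\|_{L^1(\nu)}^2\le C(\cR_s(c_*n)^2+\rho^n)S+C\rho^n$, where
\[
S=\int_{-\Lambda}^{\Lambda}e(\xi)(1+|\xi|)^{2s}\big(\sqrt N\|\wh\psi_\xi\|_2^2+\|\partial_\xi\wh\psi_\xi\|_2^2\big)\diff\xi .
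\]
Cover $[-\Lambda,\Lambda]$ by consecutive intervals $I$ of length $\kappa$. On each of them, Lemma \ref{lem:thin} gives $\sqrt N\int_Ie\le C$, and the Sobolev inequality gives
\[
\sup_I\|\wh\psi_\xi\|_2^2\le C\int_I\big(\|\wh\psi_\xi\|_2^2+\|\partial_\xi\wh\psi_\xi\|_2^2\big)\diff\xi.
\]
Summing over $I$, we get $S\le C\|\psi\|_{s,0}^2\le C$. This proves \eqref{eq:high}.

\subsection{Step 2: the low frequency kernel}

Let $p_n$ be the Schwartz function with $\wh p_n(\xi)=\chi_\kappa(\xi)\lambda_\xi^n$. From now on, $m=\lfloor\sqrt n\rfloor$.

\begin{lemma}\label{lem:kernel}\leavevmode
\begin{itemize}
\item[(a)] For large $n$, we have $p_{n-m}=g_{bn}*K_n$, where $|K_n(r)|\le C_an^{-1/2}(1+|r|/\sqrt n)^{-a}$ for every $a$.
\item[(b)] There are polynomials $Q_0=1,Q_1,\dots$, depending only on $f$ and $\mu$, such that in the Schwartz space
\[
\sqrt n\,p_n(\sqrt n\,u)=\sum_{j<2k}n^{-j/2}Q_j(u)g_{\varsigma^2}(u)+O(n^{-k}).
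\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Define $K_n$ by $\wh K_n(\zeta/\sqrt n)=\chi_\kappa(\zeta/\sqrt n)e^{G(\zeta)}$, where
\[
G(\zeta)=(n-m)\log\lambda_{\zeta/\sqrt n}+b\zeta^2/2 .
\]
For $|\zeta|\le\kappa\sqrt n$ we have $\operatorname{Re}G\le-c\zeta^2$, and every derivative of $G$ is $O(1+|\zeta|)$. So the functions $\wh K_n(\cdot/\sqrt n)$ are bounded in the Schwartz space. The same then holds for their inverse transforms $\sqrt nK_n(\sqrt n\,\cdot)$.

(b) For $t\in[0,1]$, consider
\[
\chi_\kappa(t\zeta)\exp\big(-\varsigma^2\zeta^2/2+t\zeta^3\Theta(t\zeta)\big).
\]
Each partial derivative in $(t,\zeta)$ is bounded by a polynomial in $\zeta$ times $e^{-b'\zeta^2/2}$. So this is a smooth curve in the Schwartz space. Its value at $t=n^{-1/2}$ is $\wh p_n(\zeta/\sqrt n)$. Its Taylor coefficients at $t=0$ are polynomials times $e^{-\varsigma^2\zeta^2/2}$, and do not involve $\chi_\kappa$. We apply Taylor's formula and invert the Fourier transform.
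\end{proof}

\subsection{Step 3: end of the proof}

Put $\Phi'=\Phi*\check\chi_1$. By \eqref{eq:mollify}, $\sup_r\|\Phi'_r\|_\sV\le C$. The functions $\Phi'$ and $\Phi$ have the same correlations with $\psi^0$ and with its convolutions. Since $q$ is large, $|\psi^0(x,r)|\le C(1+|r|)^{-q}$ decays as fast as we need.

\smallskip
\emph{Proof of (i).} Lemma \ref{lem:B}, applied at the times $n$ and $m$, gives
\[
\cI_n^\xi(\Phi_r',\wh\psi^0_\xi)=\cI_m^\xi\big(\Phi_r',\wh p_{n-m}(\xi)\wh\psi^0_\xi\big)+O(\rho^m).
\]
We use this in \eqref{eq:C} for $|r|\le n^2$. For $|r|>n^2$ we use the first line of \eqref{eq:C}. Since $|f_n|,|f_m|\le Cn$, the decay of $\psi^0$ and of $p_{n-m}$ shows that this range contributes $O(n^{-k})$ on both sides. Hence
\begin{equation}\label{eq:low}
\cC_n(\Phi,\psi^0)=\cC_m(\Phi,\psi^0*p_{n-m})+O(n^{-k}).
\end{equation}
By Lemma \ref{lem:kernel}(a), the main term equals $\cC_m(P_{bn}\Phi,\psi^0*K_n)$. Its modulus is at most
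\[
C\int_\Sigma\int_\R|P_{bn}\Phi(\sigma^mx,r)|\,n^{-1/2}\Big(1+\frac{|r-f_m(x)|}{\sqrt n}\Big)^{-k}\diff r\diff\mu\le C\,\cE_k(\Phi,bn),
\]
because $|f_m|\le C\sqrt n$ and $\mu$ is invariant.

If $\Phi\in\sG'$, the main term of \eqref{eq:low} also equals
\[
\iint e^{-i\xi f_m(x)}\,\wh\psi^0_\xi(x)\,\wh p_{n-m}(\xi)\diff\eta_{\sigma^mx}(\xi)\diff\mu(x).
\]
We have $|\wh p_{n-m}(\xi)|\le Ce^{-\varsigma^2n\xi^2/2}$ for $|\xi|\le n^{-1/3}$, and $|\wh p_{n-m}(\xi)|\le Ce^{-cn^{1/3}}$ otherwise. Together with Step 1, this proves both forms of (i).

\smallskip
\emph{Proof of (ii).} Here we take $b=\varsigma^2/2$, so that $\kappa$ is fixed. Set
\[
A(u,r)=\frac1{2\pi}\int e^{i\xi u}B_\xi(\Phi'_r,\wh\psi^0_\xi)\diff\xi,\qquad\phi(t)=\int A(r-t,r)\diff r .
\]
The function $A$ is Borel, because $B_\xi=\lim\lambda_\xi^{-n}\cI_n^\xi$. Integration by parts gives $|A(u,r)|\le C(1+|u|)^{-q}$, so $\phi$ is bounded.

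By Lemma \ref{lem:B}, the inner integral in \eqref{eq:C} for the pair $(\Phi',\psi^0)$ equals $\int p_n(t)A(r-t,r)\diff t+O(\rho^n)$. Truncating at $|r|=n^2$ as before, we find
\[
\cC_n(\Phi,\psi^0)=\int p_n(t)\phi(t)\diff t+O(n^{-k}).
\]
The expansion now follows from Lemma \ref{lem:kernel}(b) and Step 1.

Finally, for any bounded interval $I$, we have $\int_I\phi=\iint A(u,r)\mathbf 1_I(r-u)\diff u\diff r$. Replacing $\mathbf 1_I(r-u)$ by $\mathbf 1_I(r)$ costs at most $\int2|u|\sup_r|A(u,r)|\diff u\le C$. Also
\[
\int A(u,r)\diff u=B_0(\Phi_r',\wh\psi_0)=\nu(\psi)(\Phi_\mu*\check\chi_1)(r),
\]
and $\int_I(\Phi_\mu*\check\chi_1-\Phi_\mu)$ is bounded for the same reason. So $\phi-\nu(\psi)\Phi_\mu$ has a bounded primitive.\qed

\section{Optimality}\label{sec:optimal}

We return to a general, two-sided $f$. Suppose that $\Gamma(\xi)\log(2+|\xi|)\le c_1$. Take $w$ from Theorem \ref{thm:gap}(b) and put $v=\overline{\cL_\xi^nw}$, so that the twisted correlation for $f^+$ is $\|\cL_\xi^nw\|_2^2$. By \eqref{eq:conj}, for every $n$ we obtain $v,w\in\sF_\theta$ with
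\begin{equation}\label{eq:pair}
\|v\|_H,\|w\|_H\le C,\qquad|\cI_n^\xi(v,w)|\ge ce^{-C_*n\Gamma(\xi)},
\end{equation}
which defines $C_*$. We will also use that $\cC_n(\Phi,\psi)=\cI_n^\xi(v,\wh\psi_\xi)$ when $\Phi(x,r)=v(x)e^{-i\xi r}$.

\subsection{Proof of Theorem \ref{thm:main}(iii)}

Choose $\xi\ge1$ with $\xi^{-s}e^{-C_*n\Gamma(\xi)}\ge\frac12\cR_s(C_*n)$, and let $t=\log(2+\xi)$. If $\Gamma(\xi)t>c_1$, then $\cR_s(C_*n)\le Ce^{-st-cn/t}\le Ce^{-c\sqrt n}$, and the claim is trivial.

Otherwise, take $v,w$ from \eqref{eq:pair} and set
\[
\Phi(x,r)=v(x)e^{-i\xi r},\qquad\psi(x,r)=\xi^{-s}w(x)e^{i\xi r}\check\chi_1(r).
\]
Since $|\int_Ie^{-i\xi r}\diff r|\le2/\xi$, we have $\|\Phi\|\le C$. Since $\wh\psi_\zeta=\xi^{-s}\chi(\zeta-\xi)w$, we have $\|\psi\|_{s,q}\le C$. Finally, $|\cC_n(\Phi,\psi)|=\xi^{-s}|\cI_n^\xi(v,w)|\ge c\,\cR_s(C_*n)$. It remains to normalize.\qed

\subsection{Proof of Theorem \ref{thm:slow}}

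Suppose that $\beta>0$. Take frequencies $\xi_j$ with $\xi_1$ large, $\xi_{j+1}\ge2\xi_j$ and $\gamma(\xi_j)\le\xi_j^{-\beta_j}$, where the exponents $\beta_j$ are chosen below and satisfy $\inf\beta_j>0$. Let $n_j=\lfloor\xi_j^{\beta_j}\rfloor$. By \eqref{eq:Gg} and \eqref{eq:pair}, there are uniformly bounded $v_j,w_j$, with Lipschitz constants $O(\xi_j)$, such that $|\cI_{n_j}^{\xi_j}(v_j,w_j)|\ge c$.

Let $b_j>0$ decay faster than every power of $\xi_j$. For $z\in\ell^1$, define
\[
\Phi_z(x,r)=\sum_jz_j\xi_j^{-1}v_j(x)e^{-i\xi_jr},\qquad\psi(x,r)=\sum_jb_jw_j(x)e^{i\xi_jr}\check\chi_1(r).
\]
Then $\psi\in\sL$ and $\Phi_z\in\sG$, with $\LF(\Phi_z,1)=0$ and $\nuav(\Phi_z)=0$. Since $\wh\psi_{\xi_j}=b_jw_j$, the linear functional $z\mapsto\cC_{n_j}(\Phi_z,\psi)$ has norm at least $cb_j/\xi_j$. By the uniform boundedness principle, for every sequence $0<\delta_j=o(b_j/\xi_j)$ there is $z$ such that $\cC_{n_j}(\Phi_z,\psi)$ is not $O(\delta_j)$.

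For (a), we have $\beta=\infty$ by Proposition \ref{prop:dioph}. Take $\beta_j=j^2$, $b_j=\xi_j^{-j}$ and $\delta_j=\xi_j^{-3j}$. For every $\tau>0$, we have $\delta_j\ge n_j^{-\tau}$ when $j$ is large.

For (b), use the second example of \S\ref{sec:examples}. Take $\beta_j=\beta/2$, $b_j=\sqrt{a_{n_j}}$ and $\delta_j=a_{n_j}$.\qed

\subsection{End of the proof of Theorem \ref{thm:sharp}}

Let $K<\sqrt{2k}/\varsigma$ and $r_n=K\sqrt{\log n/n}$. Choose $\ep>0$ with $K^2\varsigma^2/2+\ep<k$. By Lemma \ref{lem:B} and \eqref{eq:conj}, $|\cI_n^{r_n}(1,1)|\sim n^{-K^2\varsigma^2/2}$, while $\cI_n^\xi(1,1)$ decays exponentially for each fixed $\xi\in(0,\kappa]$.

Put $\xi_j=r_{n_j}$, where $n_1$ is large and the sequence $n_j$ increases so fast that
\[
\sum_{i>j}n_i^{-\ep}\le n_j^{-k},\qquad\sum_{i<j}|\cI_{n_j}^{\xi_i}(1,1)|\le n_j^{-k}.
\]
Take $\Phi(x,r)=\sum_jn_j^{-\ep}e^{-i\xi_jr}$ and $\psi=\check\chi_1$. Then $\Phi\in\sG$, $\nuav(\Phi)=0$ and $\LF(\Phi,r_{n_j})\le n_j^{-k}$. On the other hand,
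\[
|\cC_{n_j}(\Phi,\psi)|\ge\tfrac12n_j^{-K^2\varsigma^2/2-\ep}-2n_j^{-k}.
\]
So \eqref{eq:radius} fails.\qed

\section{From accessibility to the Diophantine condition}\label{sec:access}

\begin{proposition}\label{prop:dioph}
The function $f$ is Diophantine if and only if $\beta<\infty$.
\end{proposition}

\begin{proof}
If $\gamma(\xi)\ge\xi^{-A}$, then some pair which agrees outside an interval of length $m_0$ satisfies $|e^{i\xi\Delta}-1|^2\ge\xi^{-A}$. This proves one implication.

Conversely, let $\xi$ be large and let $x,y$ be as in Definition \ref{def:dioph}. They agree outside an interval $J$ of length $m$, with $m_0\le m\le A\log\xi$. Enlarge $J$ by $\ell$ sites on each side to get $J'$. Consider the pairs $(x',y')$ which agree with each other outside $J$, and with $(x,y)$ on $J'$. Splitting the homoclinic sums at distance $\ell/2$ from $J$, we see that $|\Delta(x',y')-\Delta(x,y)|\le C\theta^{\ell/2}$. For some $\ell=O(\log\xi)$, all these pairs therefore satisfy $|e^{i\xi\Delta(x',y')}-1|\ge\frac12\xi^{-A}$.

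By the Gibbs property, two cylinders whose words differ only on $J$ have measures with ratio at most $e^{Cm}$. So, given the coordinates outside $J$, every admissible block on $J$ has conditional probability at least $e^{-Cm}$. Hence the pairs above have probability at least $e^{-C(m+\ell)}$, and $\gamma_m(\xi)\ge\xi^{-C}$. Finally, $\gamma\ge c\gamma_m/m$ by \eqref{eq:growth}.
\end{proof}

We recall the definition of accessibility. A \emph{stable leg} is a pair $(x,y)$ which agrees on some half-line $[N,\infty)$. An \emph{unstable leg} is a pair which agrees on some half-line $(-\infty,-N]$. Their \emph{heights} are, respectively,
\[
\Delta^s(x,y)=\sum_{j\ge0}\big(f(\sigma^jx)-f(\sigma^jy)\big),\qquad\Delta^u(x,y)=\sum_{j<0}\big(f(\sigma^jy)-f(\sigma^jx)\big).
\]
These are the vertical displacements along the strong stable and unstable sets of $F$. An \emph{$su$-path} is a finite concatenation of legs, and its height is the sum of their heights. The map $F$ is \emph{accessible} if any two points of $\Sigma$ are joined by $su$-paths of every real height.

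By mixing, any two points are joined by some $su$-path. The heights of the closed paths therefore form a subgroup $G\subset\R$ which does not depend on the base point, and accessibility means that $G=\R$. If $x,y$ differ in finitely many coordinates, then
\begin{equation}\label{eq:us}
\Delta(x,y)=\Delta^u(x,y)-\Delta^s(x,y)\in G .
\end{equation}

\begin{proposition}\label{prop:access}
If $F$ is accessible, then $f$ is Diophantine.
\end{proposition}

\begin{proof}
As in \cite[Section 9]{GHR}, we start with Baire's theorem. Let $G_N$ be the set of heights of closed paths with at most $N$ legs, whose stable legs agree on $[N,\infty)$ and whose unstable legs agree on $(-\infty,-N]$. These sets cover $\R$, so some $G_N$ is dense in an interval. For every large $\xi$, there is then such a path whose height $t$ satisfies $|e^{i\xi t}-1|\ge\frac32$.

Let $m=\lceil C\log\xi\rceil$. Fix $z\in\Sigma$, and an integer $\ell$ such that any symbol leads to any other in exactly $\ell$ steps. Replace each vertex $x$ of the path by a point $\tilde x$ which agrees with $x$ on $[-m,m]$ and with $z$ for $|i|\ge m+\ell$. We choose the right connecting word to depend only on $x_m$, and the left one only on $x_{-m}$.

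The new points form a closed path of the same kind. Splitting the series at $|j|=m/2$, we see that the height of each leg changes by $O(\theta^{m/2})$. If $C$ is large, the new height $\tilde t$ satisfies $|e^{i\xi\tilde t}-1|\ge1$.

All the new vertices lie in the stable set of $z$, so $\Delta^s$ sums to zero around the path. By \eqref{eq:us}, $\tilde t$ is the sum of $\Delta(\tilde x,\tilde y)$ over the unstable legs. Hence one of these legs satisfies $|e^{i\xi\Delta(\tilde x,\tilde y)}-1|\ge1/N$. Its endpoints agree outside an interval of length $O(\log\xi)$.
\end{proof}

\appendix

\section{Accessibility and symbolic dynamics}\label{sec:appendix}

We prove Theorem \ref{thm:symbolic}. Let $f=f_\Omega\circ\pi$. Legs in $\Omega$ are pairs of forward or backward asymptotic points, and their heights are given by the same series as above. An $su$-path in $\Sigma$ projects to a path in $\Omega$ of the same height, which proves one implication.

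Assume now that the extension of $T|_\Omega$ is accessible. Paths in $\Omega$ need not lift to $\Sigma$, but we show that the obstruction takes only finitely many values. With $G$ as in Section \ref{sec:access}, let $\delta(x,y)\in\R/G$ be the class of the height of any $su$-path from $x$ to $y$ in $\Sigma$. Then $\delta(x,y)+\delta(y,z)=\delta(x,z)$.

\subsection*{Step 1: the set $E=\{(x,y):\pi x=\pi y\}$ is of finite type}

This is classical, see \cite{Fri}, and we recall the argument. Let $\ep$ be an expansivity constant of $T|_\Omega$. Choose $N\ge1$ such that points which agree on $[-N,N]$ have images at distance less than $\ep/3$. A \emph{window} of a pair $(x,y)$ is its restriction to $2N+1$ consecutive sites. Call a window \emph{close} if it is the central window of some pair whose images are at distance less than $\ep/3$. By expansivity, a pair lies in $E$ if and only if all its windows are close.

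\subsection*{Step 2: the set $\delta(E)$ is finite}

Let $(x,y)$ and $(x',y')$ in $E$ have the same central window. By Step 1, the pair $(x'',y'')$ with the future of $(x,y)$ and the past of $(x',y')$ lies in $E$. The stable legs $(x,x'')$ and $(y,y'')$ have the same projection to $\Omega$, hence the same height. So $\delta(x,y)=\delta(x'',y'')$. The same argument with unstable legs gives $\delta(x'',y'')=\delta(x',y')$. Thus, on $E$, the function $\delta$ depends only on the central window.

\subsection*{Step 3: lifting a leg}

Let $x,y\in\Sigma$ be such that $(\pi x,\pi y)$ is a stable leg in $\Omega$. All windows of $(x,y)$ far enough to the right are close, and two of them coincide. We keep the pair from the first of these two windows onwards, and continue it to the left by repeating the block between them periodically. This gives a pair $(x',y')$ all of whose windows are close, such that $(x,x')$ and $(y',y)$ are stable legs in $\Sigma$. Since $\pi x'=\pi y'$, we have modulo $G$
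\begin{align*}
\Delta^s(\pi x,\pi y)&=\Delta^s(\pi x,\pi x')+\Delta^s(\pi y',\pi y)\\
&=\delta(x,x')+\delta(y',y)=\delta(x,y)-\delta(x',y').
\end{align*}
So the height of the leg lies in $\delta(x,y)-\delta(E)$. Unstable legs are treated symmetrically.

\subsection*{Step 4: conclusion}

Every $t\in\R$ is the height of a closed $su$-path in $\Omega$. Lift its vertices arbitrarily to $\Sigma$, using the same lift for the first and the last, and apply Step 3 to each leg. The terms $\delta(x,y)$ telescope, so the class of $t$ lies in the subgroup generated by $\delta(E)$. By Step 2, the group $\R/G$ is finitely generated. It is also divisible, and is therefore trivial. Thus $G=\R$.\qed

\end{document}
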